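\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\e}{\varepsilon}
\newcommand{\et}{\widetilde\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bn}{\mathbf n}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill\rule{1.3ex}{1.3ex}\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{Convergence of monotonic schemes for Coulomb systems\\ controlled through the dipole operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The monotonic schemes of quantum control were shown to converge by Baudouin and Salomon, for a bounded control operator and parameters in the open square $(0,2)^2$. We prove convergence for $N$ electrons with Coulomb interactions, coupled to the field by the unbounded dipole operator. The parameters may be anywhere in the closed square except at its four vertices, where the statement is false. The initial state and the observable must satisfy Carleman's moment condition, as they do for transitions between bound states. This condition is sharp: every regular moment class that violates it contains data for which the scheme diverges, already for a free particle. Finally, with no moment condition and for any penalty, the convergence is linear for an open dense set of observables.
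\end{abstract}

\section{Introduction}

The laser pulses that steer a molecule towards a chosen target are commonly designed by optimal control \cite{rabitz}. The state of the system solves
\begin{equation}\label{state}
i\partial_t\psi=(H-\e(t)\mu)\psi,\qquad \psi(0)=\psi_0,
\end{equation}
and, given an observable $O\ge0$ and $\alpha>0$, one looks for a field $\e$ that maximizes
\begin{equation}\label{J}
J(\e)=\la\psi(T),O\psi(T)\ra-\alpha\int_0^T\e(t)^2\,dt .
\end{equation}
Two standard methods for this problem are Krotov's \cite{tannor} and that of Zhu and Rabitz \cite{zhu}. Maday and Turinici \cite{maday} embedded them in a family of monotonic schemes indexed by $(\delta,\eta)\in[0,2]^2$, where they correspond to $(1,0)$ and $(1,1)$.

These schemes increase $J$ at each step, but this does not imply that the fields converge. Their limit points were studied in \cite{salomon05,IK}, and the time-discretized schemes in \cite{salomon07}. The strongest result we know in continuous time is that of Baudouin and Salomon \cite{BS}. For $H=-\Delta+V$ with $V,\mu\in W^{2,\infty}(\R^3)$ and $(\delta,\eta)\in(0,2)^2$, they prove that the whole sequence converges in $L^2(0,T)$. They also estimate its rate, and show that it is linear for large $\alpha$. Their theorem does not cover Coulomb potentials or the dipole operator $\mu=\bn\cdot x$. Nor does it cover Krotov's scheme, whose convergence is proved in \cite{salomon05} for large $\alpha$.

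Our aim is to remove these restrictions as far as they can be removed. We obtain three results.
\begin{itemize}
\item The sequence converges to a critical point of $J$ whenever $(\delta,\eta)$ is not a vertex of $[0,2]^2$, and it does so uniformly in time if the initial field is bounded (Theorem \ref{conv}). This holds for any self-adjoint $H$ if $\mu$ is bounded. It also holds for the $N$-electron Coulomb Hamiltonian with the dipole operator, provided the moments of $\psi_0$ and $O$ satisfy Carleman's condition. Exponential decay is enough.
\item Carleman's condition cannot be weakened (Theorem \ref{counter}). In particular, convergence for the dipole operator with no assumption on the data is false, even for Schwartz data.
\item With no moment condition and for every $\alpha>0$, the convergence is linear for an open dense set of observables (Theorem \ref{generic}).
\end{itemize}

Let us explain the difficulty. The proof in \cite{BS} combines the \L ojasiewicz--Simon method \cite{loja,simon,jendoubi} with the analyticity of $\e\mapsto\psi$. With the dipole operator this analyticity fails. For a free particle, for instance, the field translates the state in phase space, so that analyticity requires exponential decay in both position and momentum. We show that the propagator becomes analytic in $\e$ once it is cut off to a ball, and we measure the dependence on the radius (Lemma \ref{key}). The tool is Hunziker's complex distortion \cite{hunziker}; complex scaling was applied to time-periodic fields in \cite{yajima,GY}. The distortion makes the kinetic energy dissipative outside the ball, and this dissipation absorbs the imaginary part of the field. The distorted repulsion between electrons has the same favourable sign. Summing over the radii puts $J$ in a Denjoy--Carleman class, where the \L ojasiewicz inequality of Bierstone and Milman \cite{BM} is available.

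Sections \ref{s2} and \ref{s3} set up the equation and the optimization problem. The regularity of $J$ is studied in Section \ref{s4}, and the \L ojasiewicz inequality is stated in Section \ref{s5}. Section \ref{s6} introduces the sequence, whose convergence and rate are the subject of Sections \ref{s7} and \ref{s8}. The counterexample is built in Section \ref{s9}.

We write $\la\cdot,\cdot\ra$ for the inner product of the state space $\cH$, antilinear in its first argument, and $\|\cdot\|$ for the associated vector and operator norms. The norm of $L^p(0,T)$ is $\|\cdot\|_p$. Fields are real unless otherwise stated. The positive constants $C,c$ may change from line to line, and never depend on the index $k$.

\section{Preliminary existence results}\label{s2}

We consider two settings. The first contains that of \cite{BS}.

\medskip\noindent{\bf (B)} $H$ is self-adjoint on a Hilbert space $\cH$, and $\mu$ is bounded and self-adjoint. We put $Y=\cH$.

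\medskip\noindent{\bf (C)} $\cH=L^2(\R^{3N})$, with variable $X=(x_1,\dots,x_N)$, and
\[
H=\sum_j\big(-\Delta_j+V(x_j)\big)+\sum_{j<l}\frac1{|x_j-x_l|},\qquad \mu=\sum_j\bn\cdot x_j ,
\]
where $\bn$ is a unit vector. The potential $V\in L^2(\R^3)+L^\infty(\R^3)$ is real. There are $R_0\ge1$ and $\kappa>0$ such that, for $|x|\ge R_0$, the function $s\mapsto V((1+s)x)$ extends holomorphically to $|s|<\kappa$, with a bound independent of $x$. We put $Y=\{\psi\in H^1:\mu\psi\in L^2\}$, with its natural norm.

\medskip
Setting (C) includes $V=0$ and the potential $-\sum_aZ_a|x-y_a|^{-1}$ of any finite set of nuclei. The operator $H$ has domain $H^2$, and $\la\psi,(H+C)\psi\ra^{1/2}$ is an equivalent norm on $H^1$ for large $C$.

\begin{lemma}\label{prop}
For each $\e\in L^2(0,T)$, equation \eqref{state} has a unitary propagator $U_\e(t,s)$. For $y\in Y$, the vector $U_\e(t,s)y\in Y$ is continuous in $t$ and in $\e$, and
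\begin{gather}
\|U_\e(t,s)y\|_Y\le C\Big(1+\Big|\int_s^t|\e|\Big|\Big)\|y\|_Y,\label{Ybound}\\
U_{\e'}(t,s)y-U_\e(t,s)y=i\int_s^t(\e'-\e)(r)\,U_{\e'}(t,r)\,\mu\,U_\e(r,s)y\,dr.\label{duh}
\end{gather}
\end{lemma}
\pf In setting (B) this follows from the Dyson series. In setting (C), let $P=-i\sum_j\bn\cdot\nabla_j$ and $a(t)=\int_0^t\e$. Suppose first that $\e$ is continuous and $y\in H^2\cap Y$. The operators
\[
e^{-ia\mu}He^{ia\mu}=H+2aP+Na^2
\]
are self-adjoint on $H^2$ and of class $C^1$ in $t$. By Kato's theorem \cite[Theorem X.70]{RS}, they generate a unitary propagator, and its trajectories $u$ with data in $H^2$ lie in $C^1([0,T];L^2)\cap C([0,T];H^2)$. We define $U_\e$ by $\psi=e^{ia\mu}u$. Differentiating $\la u,(H+2aP+Na^2)u\ra$ and $\|n\arctan(\mu/n)u\|^2$, and letting $n\to\infty$, we find
\begin{equation}\label{ehr}
\Big[\la\psi,H\psi\ra\Big]_s^t=2\int_s^t\e\la\psi,P\psi\ra,\qquad
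\Big[\|\mu\psi\|^2\Big]_s^t=4\int_s^t\re\la\mu\psi,P\psi\ra .
\end{equation}
The first identity gives $\|\psi(t)\|_{H^1}\le C(\|y\|_{H^1}+\|y\|\,|\int_s^t|\e||)$, and the second then gives \eqref{Ybound}. For two such solutions, differentiating $\la u_1,e^{i(a_2-a_1)\mu}u_2\ra$ gives
\begin{equation}\label{pair}
\frac d{dt}\la\psi_1,\psi_2\ra=i(\e_2-\e_1)\la\psi_1,\mu\psi_2\ra ,
\end{equation}
which is the weak form of \eqref{duh}.

By \eqref{Ybound} and \eqref{duh}, the solution extends to all $(y,\e)\in Y\times L^2$, with approximations that converge strongly in $\cH$ and weakly in $Y$. The relations \eqref{Ybound}, \eqref{duh} and \eqref{pair} pass to the limit. By lower semicontinuity, the first identity in \eqref{ehr} passes to the limit as an inequality, and exchanging $s$ and $t$ restores equality. The convergence is therefore strong in $H^1$, and the same argument then applies to the second identity. Thus \eqref{ehr} always holds, and it upgrades the weak continuity in $Y$, in $t$ or in $\e$, to strong continuity.\qed

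\section{Optimization problem}\label{s3}

Let $\cO$ be the real Banach space of bounded self-adjoint operators on $\cH$ that are also bounded on $Y$, normed by the sum of the two operator norms. Let $\cO_+$ be the cone of its nonnegative elements. We fix $T,\alpha>0$, $O\in\cO_+$ and $\psi_0\in Y$ with $\|\psi_0\|=1$, and define $J$ on $L^2(0,T)$ by \eqref{J}. The state, the adjoint state and their coupling are
\[
\psi_\e(t)=U_\e(t,0)\psi_0,\qquad \chi_\e(t)=U_\e(t,T)O\psi_\e(T),\qquad \gamma(\e)=\im\la\chi_\e,\mu\psi_\e\ra .
\]

We call a sequence $m=(m_k)_{k\ge0}$ of positive numbers \emph{regular} if
\[
1=m_0\le m_1,\qquad m_k^2\le m_{k-1}m_{k+1},\qquad m_{j+k}\le C^{j+k}m_jm_k .
\]
Then $m$ is nondecreasing and $m_jm_k\le m_{j+k}$. The numbers $M_k=k!\,m_k$ satisfy
\[
k^k\le e^kM_k,\qquad M_{k+1}\le C^{k+1}M_k,\qquad M_{2k}\le C^kM_k^2 .
\]
In setting (C), we say that the data are \emph{$m$-localized} if, for some $o\in\R$,
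\begin{equation}\label{loc}
\big\||X|^k\psi_0\big\|+\big\||X|^k(O-oI)\big\|\le C^{k+1}M_k\qquad\text{for all }k\ge0 .
\end{equation}
\emph{Carleman's condition} is
\begin{equation}\label{carl}
\sum_{k\ge0}\frac{M_k}{M_{k+1}}=\infty .
\end{equation}
The hypothesis of the convergence theorem is the following.

\medskip\noindent{\bf (H)} Either we are in setting (B), and then we put $m_k=1$; or we are in setting (C), and the data are $m$-localized for a regular sequence satisfying \eqref{carl}.

\begin{remark}\rm
The sequence $m_k=1$ satisfies \eqref{carl} and describes exponential decay. Eigenfunctions of $H$ with discrete eigenvalues decay exponentially \cite{CT}. Hence (H) holds if $\psi_0$ is such a bound state and $O$ is the projector onto finitely many bound states, or the complementary projector. It also holds if $O$ is multiplication by a nonnegative Lipschitz function that is constant outside a ball. The sequence $m_k=(\log(k+e))^{\sigma k}$ describes decay like $\exp(-c|X|/\log^\sigma|X|)$, and satisfies \eqref{carl} exactly when $\sigma\le1$.
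\end{remark}

\section{Properties of the functional $J$}\label{s4}

\subsection{Gradient and Hessian}

The first lemma uses neither (H) nor the sign of $O$. Its last assertion is a variant of the compactness theorem of Ball, Marsden and Slemrod \cite{BMS}.

\begin{lemma}\label{grad}
The functional $J$ is of class $C^2$, with $\nabla J(\e)=-2(\alpha\e+\gamma(\e))$. The map $\gamma$ is of class $C^1$ jointly in $(\e,O)\in L^2\times\cO$, and $D\gamma(\e)$ is compact. If $\e_n\rightharpoonup\e$ weakly in $L^2$, then $\gamma(\e_n)\to\gamma(\e)$ in $L^2$.
\end{lemma}
\pf Let $\e'=\e+h$. By \eqref{duh},
\begin{align}
(\psi_{\e'}-\psi_\e)(t)&=i\int_0^th(s)U_{\e'}(t,s)\mu\psi_\e(s)\,ds,\label{dpsi}\\
(\chi_{\e'}-\chi_\e)(t)&=U_{\e'}(t,T)O(\psi_{\e'}-\psi_\e)(T)-i\int_t^Th(s)U_{\e'}(t,s)\mu\chi_\e(s)\,ds.\label{dchi}
\end{align}
Replacing $U_{\e'}$ by $U_\e$ gives the derivatives $\psi',\chi'$ in the direction $h$. Since $2\re\la O\psi_\e(T),\psi'(T)\ra=-2\int h\gamma(\e)$, we obtain the gradient. Next,
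\begin{equation}\label{split}
\gamma(\e')-\gamma(\e)=\im\la\chi_{\e'}-\chi_\e,\mu\psi_{\e'}\ra+\im\la\mu\chi_\e,\psi_{\e'}-\psi_\e\ra .
\end{equation}
By \eqref{dpsi} and \eqref{dchi}, the right side is an integral operator applied to $h$. By Lemma \ref{prop}, its kernel is bounded when $\e,\e'$ are bounded, and each value of the kernel is continuous in $(\e,\e')$. By dominated convergence, the kernel is continuous in $(\e,\e')$ with values in $L^2((0,T)^2)$. So $\gamma$ is $C^1$, with a Hilbert--Schmidt derivative. The joint regularity follows, because $\gamma$ and the kernel are linear in $O$, with locally uniform bounds.

Now let $\e_n\rightharpoonup\e$ and $y\in Y$, and put $y_n(t)=U_{\e_n}(t,s)y$ and $y(t)=U_\e(t,s)y$. By \eqref{Ybound} and \eqref{duh}, the functions $e^{itH}y_n(t)$ are bounded in $H^1(0,T;\cH)$. Along a subsequence, $y_n(t)$ therefore converges weakly for every $t$, and $\la\mu y(\cdot),y_n(\cdot)\ra$ converges in $L^2(0,T)$. Then \eqref{pair} gives $\la y(t),y_n(t)\ra\to\|y\|^2$, that is, $y_n(t)\to y(t)$. Hence $U_{\e_n}(t,s)\to U_\e(t,s)$ strongly, and we conclude by \eqref{split} and dominated convergence.\qed

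\subsection{Analyticity of the localized propagator}

Let $\one_R$ denote multiplication by the indicator function of $\{|X|\le R\}$.

\begin{lemma}\label{key}
In setting (C), for $R\ge R_0$, the map $\e\mapsto\one_RU_\e(T,0)\one_R$ is real analytic from $L^2(0,T)$ to $\mathcal L(\cH)$. For every $\Lambda>0$ there is $C$, independent of $R$, such that
\[
\big\|D_\e^k\big(\one_RU_\e(T,0)\one_R\big)\big\|\le C^{k+1}(k+R)^k\qquad(k\ge0,\ \|\e\|_2\le\Lambda).
\]
\end{lemma}
\pf \emph{First step: distortion and change of gauge.}
Fix a smooth nondecreasing function $\beta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set $v(x)=\beta(|x|/R)x$. The matrix $S=Dv$ is symmetric. It satisfies $0\le S\le L$ with $L$ independent of $R$, and $S=I$ for $|x|\ge2R$. Its derivatives are bounded uniformly in $R$. Let $\theta_0=\min(1/(10L),\kappa/2)$.

For real $\theta$ with $|\theta|\le\theta_0$, let $\mathcal U_\theta$ be the unitary operator induced by the changes of variables $x_j\mapsto x_j+\theta v(x_j)$. It transforms $-\Delta_j$ into $-\nabla_j\cdot G_\theta\nabla_j+Q_\theta$, where
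\[
G_\theta=(I+\theta S)^{-2},\qquad Q_\theta=G_\theta b\cdot b+\operatorname{div}(G_\theta b),\qquad b=\tfrac12\nabla\log\det(I+\theta S).
\]
We split the distorted dipole as $\bn\cdot(x+\theta v)=\ell_\theta+(1+\theta)w$, where
\[
w(x)=\beta\big(\tfrac{|x|}{2R}\big)\,\bn\cdot x,\qquad \ell_\theta(x)=\big(1-\beta(\tfrac{|x|}{2R})\big)\,\bn\cdot(x+\theta v(x)).
\]
The gradient of $w$ is bounded uniformly in $R$ and supported in $|x|\ge2R$, where $G_\theta=(1+\theta)^{-2}I$.

Let $f,g\in C_c^\infty(\{|X|<R\})$, let $\e$ be continuous, and put $a(t)=\int_0^t\e$ and
\[
u(t)=\exp\Big(-i(1+\theta)a(t)\sum_jw(x_j)\Big)\,\mathcal U_\theta U_\e(t,0)f .
\]
This is the image under $\exp(ia\sum_j\ell_\theta(x_j))\,\mathcal U_\theta$ of the trajectory used in the proof of Lemma \ref{prop}. As $\ell_\theta\in C_c^\infty$, it lies in $C^1([0,T];L^2)\cap C([0,T];H^2)$. It solves $iu'=K(t)u$ with
\[
K=\sum_j\Big[-\nabla_j\cdot G_\theta\nabla_j+\frac{a}{1+\theta}B_j+a^2|\nabla w|^2+Q_\theta+V(x_j+\theta v(x_j))-\e\ell_\theta\Big]+\sum_{j<l}(z_{jl}\cdot z_{jl})^{-1/2}.
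\]
Here the coefficients in the $j$th bracket are evaluated at $x_j$, and
\[
B_j=-i(\nabla w\cdot\nabla_j+\nabla_j\cdot\nabla w),\qquad z_{jl}=x_j-x_l+\theta\big(v(x_j)-v(x_l)\big).
\]
Both transformations are trivial on $\{|X|\le R\}$. Hence $u(0)=f$, and
\[
\la g,u(T)\ra=A(\e):=\la g,U_\e(T,0)f\ra
\]
does not depend on $\theta$.

\emph{Second step: dissipation.}
We now allow $\theta$ and $\e$ to be complex. We have $z_{jl}=(I+\theta\bar S)(x_j-x_l)$, where $\bar S$ is the mean of $S$ on the segment $[x_l,x_j]$. Diagonalizing $\bar S$, whose eigenvalues lie in $[0,L]$, gives
\begin{equation}\label{coul}
\re(z_{jl}\cdot z_{jl})\ge\tfrac12|x_j-x_l|^2,\qquad \im(z_{jl}\cdot z_{jl})\ge0\ \text{ if }\im\theta\ge0 .
\end{equation}
With the principal square root, and by Hardy's inequality, $K(t):H^2\to L^2$ is thus bounded and holomorphic in $\theta$ near the disc $|\theta|\le\theta_0$. Assume that
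\begin{equation}\label{region}
|\theta|\le\theta_0,\qquad \tau:=\im\theta\ge0,\qquad \|\re\e\|_2\le\Lambda+1,\qquad \|\im\e\|_2\le\tau .
\end{equation}
For $u\in H^2$, put $d_j=\|\one_{\{|x_j|\ge2R\}}\nabla_ju\|$. We bound the contributions to $\im\la u,Ku\ra$, with constants independent of $R$.
\begin{itemize}
\item For $0\le\lambda\le L$ we have $\im(1+\theta\lambda)^{-2}=-2\tau\lambda(1+\lambda\re\theta)|1+\theta\lambda|^{-4}\le-\tau\lambda$. So the $j$th kinetic term contributes at most $-\tau d_j^2$.
\item The number $\la u,B_ju\ra$ is real and bounded by $Cd_j\|u\|$, and $|\im(a/(1+\theta))|\le C\tau$. So this term contributes at most $\tau d_j^2+C\|u\|^2$.
\item The functions $a^2|\nabla w|^2$ and $Q_\theta$ are bounded. The function $V(x+\theta v(x))$ is real for $|x|\le R$ and bounded for $|x|\ge R$. These terms contribute at most $C\|u\|^2$.
\item We have $|\ell_\theta|\le8R$ and $|\im\ell_\theta|\le4R\tau$.
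\item By \eqref{coul}, the repulsion has a nonpositive imaginary part.
\end{itemize}
Altogether,
\begin{equation}\label{diss}
\im\la u,K(t)u\ra\le C\big(1+R|\im\e(t)|+R\tau|\re\e(t)|\big)\|u\|^2 .
\end{equation}

\emph{Third step: approximation.}
Let $\Pi_n$ be the Fourier projection onto frequencies of modulus at most $n$. The operator $\Pi_nK(t)\Pi_n$ is bounded, so the problem $iu_n'=\Pi_nK\Pi_nu_n$, $u_n(0)=\Pi_nf$ is solved by a Dyson series. The function $A_n(\theta,\e)=\la g,u_n(T)\ra$ is holomorphic in $\theta$ and in $\e\in L^2(0,T;\mathbb C)$. Since $\frac d{dt}\|u_n\|^2=2\im\la u_n,Ku_n\ra$, estimate \eqref{diss} gives
\begin{equation}\label{An}
|A_n(\theta,\e)|\le Ce^{CR\tau}\|f\|\|g\|\qquad\text{under \eqref{region}.}
\end{equation}
If $\theta$ is real and $\e$ is real and continuous, then $K$ is symmetric and
\[
\|\Pi_nu(T)-u_n(T)\|\le\int_0^T\|K(t)(1-\Pi_n)u(t)\|\,dt\longrightarrow0 .
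\]
Hence $A_n(\theta,\e)\to A(\e)$.

\emph{Fourth step: continuation.}
Fix a real continuous $\e$ with $\|\e\|_2\le\Lambda+1$. The subharmonic functions $\log|A_n(\cdot,\e)-A(\e)|$ are uniformly bounded above on the closed upper half-disc of radius $\theta_0$, and tend to $-\infty$ on its diameter. Integrating against harmonic measure and applying Fatou's lemma, we get $A_n(i\tau,\e)\to A(\e)$ for $0<\tau<\theta_0$.

Fix such a $\tau$, and let $\Omega_\tau=\{\|\re\e\|_2<\Lambda+1,\ \|\im\e\|_2<\tau\}$. By \eqref{An}, the functions $A_n(i\tau,\cdot)$ are uniformly bounded on $\Omega_\tau$, hence locally equicontinuous. So they converge to $A$ at every real point of $\Omega_\tau$. Vitali's theorem on the lines $\zeta\mapsto\re\e+\zeta\im\e$ shows that they converge on all of $\Omega_\tau$. The limit is a holomorphic extension of $A$ that satisfies \eqref{An}.

This extension is unique, hence sesquilinear in $(g,f)$. It therefore defines a holomorphic extension of $\one_RU_\e(T,0)\one_R$ to $\Omega_\tau$, of norm at most $Ce^{CR\tau}$. For real $\e$ with $\|\e\|_2\le\Lambda$ and for $k\ge1$, Cauchy's inequalities bound the $k$th derivative by $C(k/\tau)^ke^{CR\tau}$. It remains to choose $\tau=\frac12\theta_0\min(1,k/R)$.\qed

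\subsection{Higher derivatives of $J$}

\begin{lemma}\label{class}
Under (H), $J$ is smooth, and $\|D^kJ\|\le C^{k+1}M_k$ on each bounded subset of $L^2(0,T)$.
\end{lemma}
\pf Write $U=U_\e(T,0)$. In setting (B), iterating \eqref{duh} gives $\|D^kU\|\le(\sqrt T\|\mu\|)^k$, which suffices.

In setting (C), put $\psi_R=\one_R\psi_0$, $O_R=\one_R(O-oI)\one_R$ and $F_R(\e)=\la U\psi_R,O_RU\psi_R\ra$. As $R\to\infty$, $F_R(\e)$ tends to $J(\e)+\alpha\|\e\|_2^2-o$. By \eqref{loc} and the self-adjointness of $O$,
\[
\|\psi_{2R}-\psi_R\|+\|O_{2R}-O_R\|\le C^{l+1}M_lR^{-l}\qquad\text{for every }l .
\]
In $F_{2R}-F_R$ we may replace $U$ by $\one_{2R}U\one_{2R}$. Lemma \ref{key} and the Leibniz rule then give
\[
\|D^k(F_{2R}-F_R)\|\le C^{k+l+1}(k+R)^kM_lR^{-l}.
\]
Take $l=1$ if $R\le k$, and $l=k+1$ otherwise. In both cases the right side is at most $C^{k+1}M_k/R$. We sum over $R=2^nR_0$, and bound $F_{R_0}$ directly by Lemma \ref{key}.\qed

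\section{\L ojasiewicz inequality for $J$}\label{s5}

We use the following extension of the \L ojasiewicz gradient inequality to quasianalytic classes.

\begin{theorem}[Bierstone and Milman {\cite[Section 6]{BM}}]\label{bm}
Let $m$ be regular and satisfy \eqref{carl}. Let $\Gamma$ be a smooth real function near $0\in\R^d$, with $\|D^k\Gamma\|\le C^{k+1}M_k$ for all $k$. Then there is $\vartheta\in(0,\frac12]$ such that $|\Gamma(\xi)-\Gamma(0)|^{1-\vartheta}\le C|\nabla\Gamma(\xi)|$ near $0$.
\end{theorem}

A critical point of $J$ is called \emph{nondegenerate} if the Hessian is invertible there. The next lemma is proved in the appendix.

\begin{lemma}\label{LS}
Let $\eb$ be a critical point of $J$. Assume that (H) holds, or that $\eb$ is nondegenerate. Then there are $\sigma>0$ and $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{loj}
|J(\e)-J(\eb)|^{1-\vartheta}\le C\|\nabla J(\e)\|_2\qquad\text{for }\|\e-\eb\|_2<\sigma .
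\end{equation}
In the nondegenerate case one can take $\vartheta=\frac12$.
\end{lemma}

\section{Optimizing sequence}\label{s6}

Hypothesis (H) is not needed in this section.

\subsection{Definition of the sequence}

We call $(\delta,\eta)\in[0,2]^2$ \emph{admissible} if it is not a vertex of the square. Equivalently, $\nu=(1-\delta)(1-\eta)$ satisfies $|\nu|<1$. Given $\e^0\in L^2(0,T)$, the scheme of \cite{maday} is
\begin{align}
\et^k&=(1-\eta)\e^k-\frac\eta\alpha\im\la\chi^k,\mu\psi^k\ra,&\chi^k(t)&=U_{\et^k}(t,T)O\psi^k(T),\label{back}\\
\e^{k+1}&=(1-\delta)\et^k-\frac\delta\alpha\im\la\chi^k,\mu\psi^{k+1}\ra,&\psi^{k+1}(t)&=U_{\e^{k+1}}(t,0)\psi_0,\label{forw}
\end{align}
with $\psi^0=\psi_{\e^0}$. In \cite{BS} the first backward sweep is initialized freely, which only shifts the index by one.

Each step has a unique solution. Indeed, given $\et^k\in L^2$ and $\chi^k\in C([0,T];Y)$, equation \eqref{forw} is a fixed point problem for
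\[
\Psi(\e)=(1-\delta)\et^k-\frac\delta\alpha\im\la\mu\chi^k,\psi_\e\ra .
\]
This map sends $L^2$ into a fixed closed ball. On that ball, \eqref{Ybound} and \eqref{duh} give $|\Psi(\e)-\Psi(\e')|(t)\le C\int_0^t|\e-\e'|$, so some iterate of $\Psi$ is a contraction. The same argument, backwards in time, applies to \eqref{back}.

\subsection{Properties of the sequence}

\begin{lemma}\label{ascent}
For admissible $(\delta,\eta)$, the fields $\e^k,\et^k$ are bounded in $L^2$, and
\begin{gather}
J(\e^{k+1})-J(\e^k)\ge c\|\nabla J(\e^k)\|_2^2,\label{inc}\\
\|\et^k-\e^k\|_2+\|\e^{k+1}-\e^k\|_2\le C\|\nabla J(\e^k)\|_2.\label{step}
\end{gather}
The constants depend on $\psi_0$, $O$ and $\e^0$ only through upper bounds for their norms in $Y$, $\cO$ and $L^2$.
\end{lemma}
\pf Introduce the residuals
\[
p=\alpha\e^k+\im\la\chi^k,\mu\psi^k\ra,\qquad q=\alpha\et^k+\im\la\chi^k,\mu\psi^{k+1}\ra ,
\]
so that $\et^k-\e^k=-\eta p/\alpha$ and $\e^{k+1}-\et^k=-\delta q/\alpha$. Let $y=\psi^{k+1}(T)-\psi^k(T)$. By \eqref{pair},
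\[
\re\la O\psi^k(T),y\ra=-\int_0^T(\e^{k+1}-\et^k)(q-\alpha\et^k)-\int_0^T(\et^k-\e^k)(p-\alpha\e^k).
\]
This yields the monotonicity identity of \cite{maday}:
\begin{equation}\label{mono}
J(\e^{k+1})-J(\e^k)=\la y,Oy\ra+\frac{\eta(2-\eta)}\alpha\|p\|_2^2+\frac{\delta(2-\delta)}\alpha\|q\|_2^2 .
\end{equation}
Hence $\alpha\|\e^k\|_2^2\le\|O\|+\alpha\|\e^0\|_2^2$. By \eqref{Ybound} and \eqref{back} we then bound, in turn, $\psi^k$ in $Y$, $\et^k$ in $L^2$ and $\chi^k$ in $Y$.

Next, we have
\[
p+\tfrac12\nabla J(\e^k)=\im\la\chi^k-\chi_{\e^k},\mu\psi^k\ra,\qquad q-(1-\eta)p=\im\la\mu\chi^k,\psi^{k+1}-\psi^k\ra ,
\]
and \eqref{duh} gives
\[
\big|p+\tfrac12\nabla J(\e^k)\big|(t)\le C\int_t^T|p|,\qquad \big|q-(1-\eta)p\big|(t)\le C\int_0^t(|p|+|q|).
\]
By Gronwall's lemma, $\|p\|_2$ and $\|\nabla J(\e^k)\|_2$ are comparable, and $\|q\|_2\le C\|p\|_2$. This proves \eqref{step}, and also \eqref{inc} when $0<\eta<2$. If $\eta\in\{0,2\}$, then $|1-\eta|=1$, and Gronwall's lemma gives $\|p\|_2\le C\|q\|_2$ as well. In that case $0<\delta<2$, so \eqref{inc} follows from the last term of \eqref{mono}.\qed

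\subsection{Limit points of the sequence}

\begin{lemma}\label{limit}
For admissible $(\delta,\eta)$, we have $\nabla J(\e^k)\to0$, and $(\e^k)$ is relatively compact in $L^2$. Every limit point $\eb$ is critical, and $J(\e^k)$ increases to $J(\eb)$.
\end{lemma}
\pf Since $J\le\|O\|$, the first claim follows from \eqref{inc}. The others follow from the identity $\alpha\e^k=-\frac12\nabla J(\e^k)-\gamma(\e^k)$ and Lemma \ref{grad}.\qed

\section{Convergence of the sequence}\label{s7}

\begin{theorem}\label{conv}
Assume (H). For every $\alpha>0$, every admissible $(\delta,\eta)$ and every $\e^0\in L^2(0,T)$, the sequences $(\e^k)$ and $(\et^k)$ converge in $L^2(0,T)$ to the same critical point $\eb$ of $J$, and
\[
\sum_k\|\e^{k+1}-\e^k\|_2<\infty .
\]
If $\e^0\in L^\infty(0,T)$, they converge in $L^\infty(0,T)$.
\end{theorem}
\pf Let $\eb$ be a limit point, and put $e_k=J(\eb)-J(\e^k)\ge0$. If $e_k=0$ for some $k$, then \eqref{inc} and \eqref{step} show that the sequence is constant from that index on. Otherwise, whenever $\|\e^k-\eb\|_2<\sigma$, concavity together with \eqref{inc}, \eqref{loj} and \eqref{step} gives
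\[
e_k^\vartheta-e_{k+1}^\vartheta\ge\vartheta e_k^{\vartheta-1}(e_k-e_{k+1})\ge c\|\nabla J(\e^k)\|_2\ge c_1\|\e^{k+1}-\e^k\|_2 .
\]
Choose $k_0$ with $\|\e^{k_0}-\eb\|_2+e_{k_0}^\vartheta/c_1<\sigma$. By induction, the sequence stays in the ball of radius $\sigma$ about $\eb$ for $k\ge k_0$. Its increments are therefore summable, it converges to $\eb$, and
\begin{equation}\label{tail}
\|\e^k-\eb\|_2\le e_k^\vartheta/c_1\qquad(k\ge k_0).
\end{equation}
By \eqref{step}, $\et^k$ converges to $\eb$ too.

The field $\eb=-\gamma(\eb)/\alpha$ is continuous, and is a fixed point of the scheme. The gradient of $J$ is Lipschitz on bounded sets by \eqref{split}. So \eqref{step} bounds $\|\et^k-\eb\|_2$ and $\|\e^{k+1}-\eb\|_2$ by $C\|\e^k-\eb\|_2$. By \eqref{duh} and the splitting used in \eqref{split}, both $\im\la\chi^k,\mu\psi^k\ra$ and $\im\la\chi^k,\mu\psi^{k+1}\ra$ then differ from $\gamma(\eb)$ by at most $C\|\e^k-\eb\|_2$, uniformly in time. Inserting this in \eqref{back} and \eqref{forw}, we get
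\begin{equation}\label{unif}
\|\e^{k+1}-\eb\|_\infty\le|\nu|\,\|\e^k-\eb\|_\infty+C\|\e^k-\eb\|_2 ,
\end{equation}
and $\|\et^k-\eb\|_\infty\le C\|\e^k-\eb\|_\infty$. Since $|\nu|<1$, the last claim follows.\qed

\begin{remark}\rm
The range of parameters is optimal. For $O=0$, the only critical point is $0$ and $\e^k=\nu^k\e^0$, so the conclusion fails at each vertex.
\end{remark}

\section{Rate of convergence}\label{s8}

The rates of \cite{BS} remain valid in our setting, and hold in the uniform norm.

\begin{theorem}\label{rate}
In the situation of Theorem \ref{conv}, let $\vartheta$ be the exponent in \eqref{loj} at $\eb$. Then
\[
\|\e^k-\eb\|_2\le Ck^{-\vartheta/(1-2\vartheta)}\quad\text{if }\vartheta<\tfrac12,\qquad
\|\e^k-\eb\|_2\le Ce^{-ck}\quad\text{if }\vartheta=\tfrac12 .
\]
If $\e^0\in L^\infty(0,T)$, bounds of the same form hold for $\|\e^k-\eb\|_\infty$.
\end{theorem}
\pf We may assume that all $e_k$ are positive. For $k\ge k_0$, \eqref{inc} and \eqref{loj} give $e_k-e_{k+1}\ge ce_k^{2-2\vartheta}$. If $\vartheta=\frac12$, then $e_k$ decays geometrically. If $\vartheta<\frac12$, convexity gives $e_{k+1}^{2\vartheta-1}-e_k^{2\vartheta-1}\ge(1-2\vartheta)c$, so $e_k\le Ck^{-1/(1-2\vartheta)}$. We conclude by \eqref{tail} and \eqref{unif}.\qed

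The next result does not assume (H). Its proof follows the usual transversality method \cite{smale}.

\begin{theorem}\label{generic}
In setting (B) or (C), fix $T,\alpha>0$ and a unit vector $\psi_0\in Y$. For all $O$ in an open dense subset of $\cO_+$, the functional $J$ has finitely many critical points, all nondegenerate. For these $O$, the conclusions of Theorems \ref{conv} and \ref{rate} hold with $\vartheta=\frac12$, for every admissible $(\delta,\eta)$ and every $\e^0$.
\end{theorem}
\pf The two preceding proofs use (H) only through \eqref{loj}. By Lemma \ref{LS}, it is therefore enough to prove the first assertion. We write $J_O$ for $J$, and put $\Phi(\e,O)=\nabla J_O(\e)$.

\emph{Openness.} By \eqref{Ybound}, a critical point satisfies $\alpha|\e(t)|\le C\|O\|(1+\int_0^t|\e|)$, so it is bounded by Gronwall's lemma. With Lemma \ref{grad}, this gives the following compactness property. If $O_n\to O$ in $\cO$ and $\Phi(\e_n,O_n)=0$, then a subsequence of $(\e_n)$ converges to a critical point of $J_O$. Hence the set of $O$ with only nondegenerate critical points is open, and each such $O$ has finitely many.

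\emph{Transversality.} We claim that $D\Phi$ is onto at each zero $(\e,O)$ of $\Phi$. The Hessian is self-adjoint and Fredholm. So it suffices to show that $h=0$ whenever $h$ lies in its kernel and is orthogonal to the range of $\partial_O\Phi$. In the notation of Lemma \ref{grad}, with $\psi=\psi_\e$ and $\chi=\chi_\e$, this orthogonality reads
\[
\re\la B\psi(T),\psi'(T)\ra=0\qquad\text{for all }B\in\cO .
\]
By conservation of the norm, $\la\psi(T),\psi'(T)\ra=i\omega$ with $\omega$ real. Taking $B=\la\psi(T),\cdot\ra y+\la y,\cdot\ra\psi(T)$ with $y\in Y$, we get $\re\la y,\psi'(T)-i\omega\psi(T)\ra=0$. Hence $\psi'(T)=i\omega\psi(T)$. Formulas \eqref{dpsi} and \eqref{dchi} now give
\[
\|\psi'(t)-i\omega\psi(t)\|+\|\chi'(t)-i\omega\chi(t)\|\le C\int_t^T|h| .
\]
As $h$ is in the kernel, $-\alpha h=\im\la\chi',\mu\psi\ra+\im\la\mu\chi,\psi'\ra$. The contributions of $i\omega\chi$ and $i\omega\psi$ to this sum cancel. So $|h(t)|\le C\int_t^T|h|$, and $h=0$.

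\emph{Density.} After adding a small multiple of $I$, we may assume that $O$ is interior to $\cO_+$. By the claim and the compactness property, there is a finite-dimensional subspace $\cO_1\subset\cO$ such that $(\e,B)\mapsto\Phi(\e,O+B)$ is a submersion at all its zeros with $B\in\cO_1$ small. These zeros form a $C^1$ manifold of dimension $\dim\cO_1$. By Sard's theorem, almost every small $B$ is a regular value of the projection of this manifold to $\cO_1$. For such $B$, every critical point of $J_{O+B}$ is nondegenerate.\qed

\section{Sharpness of Carleman's condition}\label{s9}

In this section $m$ is regular and violates \eqref{carl}. We say that a function is \emph{of class $M$} if its $k$th derivatives are bounded by $C^{k+1}M_k$. This class is stable under products and, on compact sets, under composition with analytic functions. By the Denjoy--Carleman theorem \cite[Section 1.3]{hormander}, it contains nonnegative cut-off functions.

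We take $N=1$ and $V=0$, and write $X=(x,x')\in\R\times\R^2$, $\mu=x$ and $P=-i\partial_x$. Let $W(\xi)=\exp(i(\xi_1x+\xi_2P))$ for $\xi\in\R^2$. Since $e^{-it\Delta}xe^{it\Delta}=x+2tP$, we have, up to a scalar factor of modulus one,
\begin{equation}\label{free}
U_\e(T,0)=e^{iT\Delta}W(\xi),\qquad \xi=\Big(\int_0^T\e\,dt,\ \int_0^T2t\e\,dt\Big).
\end{equation}
We first show that the transition amplitude can be prescribed.

\begin{lemma}\label{realize}
Let $f\in C_c^\infty(\R^2)$ be of class $M$. There are $\psi_0,\phi\in\mathcal S(\R^3)$ such that
\[
\la\phi,W(\xi)\psi_0\ra=f(\xi),\qquad \|Q\psi_0\|+\|Q\phi\|\le C^{k+1}M_k
\]
for every product $Q$ of $k$ position or momentum operators. The constant depends on $f$ only through its class constant and the size of its support.
\end{lemma}
\pf On $L^2(\R)$, let $K=(2\pi)^{-1}\int f(\xi)W(-\xi)\,d\xi$. This operator has a Schwartz kernel, and $\operatorname{tr}(W(\xi)K)=f(\xi)$ by Weyl's inversion formula \cite{folland}. Multiplying $K$ on either side by $x$ or $P$ replaces $f$ by a function of the form $\pm i\partial_jf\pm\frac12\xi_lf$. After $k$ such operations, the Leibniz rule bounds the result by
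\[
\sum_{j\le k}\binom kj(C+k)^{k-j}C^{j+1}M_j\le C_1^{k+1}M_k .
\]
Let $(h_n)$ be the Hermite basis, so that $(x^2+P^2)h_n=(2n+1)h_n$, and let $K_{jn}=\la h_j,Kh_n\ra$. Applying the bound to $(x^2+P^2)^kK$ and $K(x^2+P^2)^k$, we get
\[
|K_{jn}|\le w_{j+n},\qquad w_n:=\inf_kC^{k+1}M_{2k}(1+n)^{-k}.
\]
The sequence $(w_n)$ is positive and nonincreasing, and $w_n^{1/2}\le C^{k+1}M_k(1+n)^{-k/2}$ for all $k$. Put
\[
\psi_0=\sum_{j,n}K_{jn}w_n^{-1/2}\,h_j\otimes h_n\otimes h_0,\qquad \phi=\sum_nw_n^{1/2}\,h_n\otimes h_n\otimes h_0 .
\]
Then $\la\phi,W(\xi)\psi_0\ra=\operatorname{tr}(W(\xi)K)$. Moreover, $|K_{jn}|w_n^{-1/2}\le w_{j+n}^{1/2}$ and $\|Q(h_j\otimes h_n\otimes h_0)\|\le(2(j+n+k))^{k/2}$. Summing over $j,n$ gives
\[
\|Q\psi_0\|+\|Q\phi\|\le C^{k+1}(M_{k+6}+k^{k/2})\le C_1^{k+1}M_k .
\]
\qed

The landscape we prescribe is a variant of the classical spiral example for gradient flows \cite{PdM,AMA}. Let $b:\R\to\R$ vanish on $(-\infty,0]$, with $b''$ a nonnegative compactly supported function of class $M$ whose support begins at $0$. Then $b$ is convex, and $b'>0$ on $(0,\infty)$. Write the points $z\in\R^2$ with $|z|>1$ as $z=(1+\rho)(\cos\varphi,\sin\varphi)$, and set
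\[
u(z)=\rho\exp\big(\cos(\varphi+2\pi\log\rho)\big),\qquad \Theta(z)=b(u(z)).
\]
For $|z|\le1$, set $\Theta(z)=0$.

\begin{lemma}\label{hat}
The function $\Theta$ is smooth, and is of class $M$ on $\{|z|\le4\}$. It is positive and has no critical point in $\{|z|>1\}$.
\end{lemma}
\pf With $s=\sin(\varphi+2\pi\log\rho)$, we have $\partial_\varphi\log u=-s$ and $\rho\,\partial_\rho\log u=1-2\pi s$. These never vanish together, which proves the last claim.

For $0<\rho\le3$, the function $u$ extends holomorphically to the complex ball of radius $c\rho$ about $z$, with $|u|\le C\rho$ there. Hence $\|D^ku\|\le C^kk!\rho^{1-k}$ for $k\ge1$. Since $b$ is flat at $0$, Taylor's formula gives $|b^{(j)}(u)|\le C^{k+1}M_k\rho^{k-j}/(k-j)!$ for $j\le k$. By Fa\`a di Bruno's formula,
\[
\frac{\|D^k\Theta\|}{k!}\le\sum_{j=1}^k\frac{|b^{(j)}(u)|}{j!}\binom{k-1}{j-1}C^k\rho^{j-k}\le\frac{C_1^{k+1}M_k}{k!}.
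\]
Taylor's formula of order $k+1$ gains a factor $\rho$. So all derivatives tend to zero on the unit circle, and $\Theta$ is smooth.\qed

\begin{theorem}\label{counter}
Let $m$ be a regular sequence that violates \eqref{carl}. Let $T,\alpha>0$, and let $(\delta,\eta)$ be admissible. For $H=-\Delta$ on $\R^3$ and $\mu=x$, there are $m$-localized data, with $\psi_0\in\mathcal S(\R^3)$ and $O$ of rank one with range in $\mathcal S(\R^3)$, that have the following property. For all $\e^0$ in a nonempty open subset of $L^2(0,T)$, the sequence $(\e^k)$ does not converge, even weakly.
\end{theorem}
\pf \emph{First step: the data.}
Decompose $\e$ orthogonally into an affine function of $t$ and a remainder $\e^\perp$. Let $z=z(\e)\in\R^2$ be the coordinates of the affine part in an orthonormal basis. The vector $\xi$ in \eqref{free} is an invertible linear function of $z$.

Let $\zeta$ be a cut-off of class $M$, equal to $1$ for $|z|\le3$ and to $0$ for $|z|\ge4$. For small $\lambda>0$, the function
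\[
f=\zeta(z)\sqrt{1+\alpha|z|^2-\lambda\Theta(z)}
\]
is of class $M$, uniformly in $\lambda$. Lemma \ref{realize} provides $\psi_0$ and $\phi$. Since $f(0)=1$, the norm of $\psi_0$ is bounded below, so we can rescale both functions to have $\|\psi_0\|=1$ and keep uniform bounds. Put $\phi_T=e^{iT\Delta}\phi$ and $O=\la\phi_T,\cdot\ra\phi_T$.

Conjugation by $e^{iT\Delta}$ acts linearly on position and momentum operators. Hence the data are $m$-localized, and are bounded in $Y$ and $\cO$ uniformly in $\lambda$. By \eqref{free},
\begin{equation}\label{Jhat}
J(\e)=1-\lambda\Theta(z)-\alpha\|\e^\perp\|_2^2\qquad\text{for }|z|\le3 .
\end{equation}

\emph{Second step: an invariant region.}
Put $z_k=z(\e^k)$, $a_k=\lambda\Theta(z_k)$ and $r_k=\alpha\|(\e^k)^\perp\|_2^2$. We start from any $\e^0$ such that
\[
1<|z_0|<2,\qquad 2\Theta(z_0)<\min_{2\le|z|\le3}\Theta,\qquad r_0<a_0 .
\]
These conditions define a nonempty open set, bounded uniformly in $\lambda$. So the constants of Lemma \ref{ascent} do not depend on $\lambda$. We claim that, if $\lambda$ is small enough, then for all $k$
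\begin{equation}\label{inv}
1<|z_k|<2,\qquad r_k\le a_k .
\end{equation}

Suppose that \eqref{inv} holds at index $k$. As $\Theta$ is smooth and nonnegative, $\sqrt\Theta$ is Lipschitz on $\{|z|\le3\}$. By \eqref{Jhat},
\[
4\alpha r_k\le\|\nabla J(\e^k)\|_2^2=\lambda^2|\nabla\Theta(z_k)|^2+4\alpha r_k\le Ca_k .
\]
Thus \eqref{step} gives $|z_{k+1}-z_k|\le C\sqrt{a_k}\le C_1\sqrt\lambda<1$. Then \eqref{inc} gives
\begin{equation}\label{dec}
a_{k+1}+r_{k+1}\le a_k+(1-c_0)r_k ,
\end{equation}
with $c_0\in(0,1)$ independent of $\lambda$. On the segment $[z_k,z_{k+1}]$, the function $\sqrt{\lambda\Theta}$ varies by at most $C\sqrt\lambda\sqrt{a_k}$. We fix $\lambda$ so small that, with $\omega=c_0/5$,
\begin{equation}\label{seg}
(1-\omega)a_k\le\lambda\Theta\le(1+\omega)a_k\qquad\text{on }[z_k,z_{k+1}].
\end{equation}
By \eqref{dec} and \eqref{seg},
\[
r_{k+1}\le(1-c_0+\omega)a_k\le(1-\omega)a_k\le a_{k+1}.
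\]
Also $a_{k+1}>0$, so $|z_{k+1}|>1$. Finally $a_{k+1}\le a_0+r_0\le2a_0$, so $|z_{k+1}|<2$. This proves \eqref{inv}.

\emph{Third step: divergence.}
Let $z(s)$, $s\ge0$, be the polygonal path with $z(k)=z_k$. By \eqref{seg}, it stays in $\{|z|>1\}$. For $l\ge k$ we have $a_l\le a_k+r_k\le2a_k$. Since $2(1+\omega)/(1-\omega)\le3$, \eqref{seg} gives
\begin{equation}\label{almost}
\Theta(z(s'))\le3\,\Theta(z(s))\qquad\text{for }s'\ge s .
\end{equation}

Suppose that $(\e^k)$ converges weakly. Then $z(s)$ has a limit, which is a critical point of $\Theta$ by Lemma \ref{limit}. By Lemma \ref{hat}, this limit lies on the unit circle. So $\rho(s)\to0$ and $\varphi(s)\to\varphi_\infty$ for some angle $\varphi_\infty$.

Choose $\rho_n\to0$ with $\cos(\varphi_\infty+2\pi\log\rho_n)=-1$. Let $s_n<s_n'$ be the first times at which $\rho$ equals $\rho_n$ and $e^{-1/2}\rho_n$, respectively. Then $s_n\to\infty$, and
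\[
\frac{u(z(s_n'))}{u(z(s_n))}\longrightarrow e^{-1/2}\cdot e^2>4 .
\]
As $b$ is convex and $b(0)=0$, it follows that $\Theta(z(s_n'))\ge4\,\Theta(z(s_n))>0$ for large $n$. This contradicts \eqref{almost}.\qed

\begin{remark}\rm
By Theorems \ref{conv} and \ref{counter}, for a regular sequence $m$, the scheme converges for all Hamiltonians of setting (C) and all $m$-localized data if and only if \eqref{carl} holds. We have not shown that a counterexample exists for each individual molecule. Nor do we decide the case of a bound state $\psi_0$ and an arbitrary non-localized observable, for which Theorem \ref{generic} gives only generic convergence.
\end{remark}

\section*{Appendix: Proof of Lemma \ref{LS}}

We use the finite-dimensional reduction of \cite{simon,jendoubi}, as in \cite{BS}, and check that it preserves the bounds of Lemma \ref{class}. For inverse mapping theorems of this kind, see \cite{yamanaka} and \cite[Section 4]{BM}.

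After translations, $\eb=0$ and $J(0)=0$. By Lemma \ref{grad}, the Hessian at $0$ is self-adjoint and Fredholm. Let $\Pi$ be the orthogonal projection onto its kernel $E$. The map $\mathcal L=\nabla J+\Pi$ has an invertible derivative at $0$, hence a local inverse $K$ with bounded derivative. Let $\Gamma$ be the restriction of $J\circ K$ to $E$.

For small $\e$, put $\e'=K(\Pi\e)$. Since $\e=K(\Pi\e+\nabla J(\e))$, we have $\|\e'-\e\|_2\le C\|\nabla J(\e)\|_2$. Hence $\|\nabla J\|_2\le C\|\nabla J(\e)\|_2$ on the segment $[\e,\e']$, and
\begin{equation}\label{red}
|J(\e)-\Gamma(\Pi\e)|\le C\|\nabla J(\e)\|_2^2,\qquad |\nabla\Gamma(\Pi\e)|\le C\|\nabla J(\e)\|_2 .
\end{equation}
If $E=\{0\}$, the first inequality is \eqref{loj} with $\vartheta=\frac12$.

Now assume (H). By Lemma \ref{class} and the regularity of $m$, we have $\|D^j\mathcal L\|\le C^jj!\,m_{j-1}$ for $j\ge1$. For $k\ge1$, let $b_k$ be the supremum of $\|D^kK\|/(k!\,m_{k-1})$ on a fixed small ball. If $k_1+\dots+k_j=k$ with all $k_i\ge1$, then
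\[
m_{j-1}\prod_im_{k_i-1}\le m_{k-1},\qquad m_j\prod_im_{k_i-1}\le m_k .
\]
Fa\`a di Bruno's formula for $\mathcal L\circ K=\mathrm{id}$ and the first of these inequalities give
\[
b_k\le C\sum_{j=2}^kC^j\sum_{k_1+\dots+k_j=k}b_{k_1}\cdots b_{k_j}\qquad(k\ge2).
\]
So the $b_k$ are dominated by the Taylor coefficients of the solution $B(t)$, with $B(0)=0$, of
\[
B=b_1t+C\sum_{j\ge2}(CB)^j .
\]
This solution is analytic by the implicit function theorem, so $b_k\le C_1^k$. Fa\`a di Bruno's formula for $J\circ K$ and the second inequality now give $\|D^k\Gamma\|\le C_2^{k+1}M_k$. Theorem \ref{bm} applies to $\Gamma$, and \eqref{red} yields
\[
|J(\e)|\le C\|\nabla J(\e)\|_2^{1/(1-\vartheta)}+C\|\nabla J(\e)\|_2^2 .
\]
Since $1/(1-\vartheta)\le2$, this proves \eqref{loj}.\qed

\end{document}
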